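\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\fint}{\Xint-}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
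\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem \ref{t:main}}

\begin{document}
\title[Differentiability and the Poincar\'e inequality]{A short proof of the Bate--Li characterization of RNP differentiability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bate and Li characterized the metric measure spaces on which Lipschitz maps into Banach spaces with the Radon--Nikodym property are differentiable almost everywhere: porous sets must be null and an asymptotic non-homogeneous Poincar\'e inequality must hold. We give a short, self-contained proof of both implications that makes no use of Alberti representations. Necessity follows from one non-differentiable map and a truncation argument that repeatedly halves a Lipschitz constant. Sufficiency follows from the weak continuity of the differential and the representation of operators on $L^1$.
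\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Cheeger \cite{cheeger} discovered that Rademacher's theorem holds in every doubling metric measure space with a Poincar\'e inequality, or \emph{PI space}. After a countable decomposition, such a space carries Lipschitz coordinates with respect to which each real valued Lipschitz function has a derivative almost everywhere. Cheeger and Kleiner \cite{cheeger-kleiner} showed that these coordinates also differentiate Lipschitz maps into any Banach space with the Radon--Nikodym property (RNP). A space that satisfies this stronger conclusion is called an \emph{RNP Lipschitz differentiability space}, or RNP-LDS.

An RNP-LDS may be totally disconnected, so a converse requires a Poincar\'e inequality that tolerates gaps. Bate and Li formulated such an inequality (Definition \ref{d:NPI} below) and proved the following theorem \cite[Theorem 4.14]{bate-li}.

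\begin{maintheorem}
For a metric measure space $X$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $X$ is an RNP-LDS.
\item Every porous subset of $X$ is null, and $X$ satisfies an asymptotic non-homogeneous Poincar\'e inequality.
\end{enumerate}
\end{maintheorem}

Both halves of the proof in \cite{bate-li} rest on Bate's structure theory of Alberti representations \cite{bate}. The proof of necessity also uses the extension theorem of Lee and Naor \cite{lee-naor} and the porosity theorem of Bate and Speight \cite{bate-speight}. It builds curve fragments between nearby points, improves them by filling their gaps, and reaches the Poincar\'e inequality through a segment inequality. Later work has strengthened the theorem. Eriksson-Bique \cite{eriksson-bique} started from the connectivity found in \cite{bate-li} and showed that an RNP-LDS is covered, up to a null set, by countably many subsets of PI spaces. Bate, Eriksson-Bique and Soultanis \cite{bes}, for real functions, and Caama\~no, Eriksson-Bique and Soultanis \cite{ces}, for RNP targets, characterized differentiability by comparing pointwise Lipschitz constants with minimal $*$-upper gradients. Their theory is again built on Alberti representations. The examples of Schioppa \cite{schioppa-unrect} and of Bate and Wald \cite{bate-wald} show that differentiability of real functions alone is not enough for (ii).

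Our purpose is to prove Theorem \ref{t:main} using only textbook measure theory and functional analysis. We do not treat the results of \cite{bate-li} on tangents and on Alberti representations that connect points. The proof has three main steps.

The first is the construction of a non-differentiable map. As in \cite[Section 5]{bate-li}, we place functions that misbehave at widely separated scales in different summands of a Banach space. We take the summands to be $\ell_\infty^n$, as in \cite{schioppa-unrect}, and we discard small exceptional sets by a covering argument, as in \cite[Lemma 3.5]{bate-li}. The simplification comes from two observations. A cutoff makes the map Lipschitz on the whole space, so nothing has to be extended. Moreover, its difference quotients fail to be relatively compact, which rules out a derivative without any knowledge of the charts. The construction does not need a doubling measure, and it also shows that porous sets are null.

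The second step replaces gap filling. The construction shows that a $1$-Lipschitz function whose gradient is small outside a small set is $\frac12$-Lipschitz outside a slightly larger set. We cut the function off once and then iterate this statement. Such iterations belong to the Lipschitz truncation method, familiar from Keith and Zhong \cite{keith-zhong}. The closest precedent is Eriksson-Bique's maximal function iteration for curve fragments \cite{eriksson-bique}, of which ours is a counterpart for functions. As in that paper, the outcome is an inequality with a finite exponent $p$ (Theorem \ref{t:p-PI}), which is more than Theorem \ref{t:main} requires.

The third step is the converse. We obtain charts for real functions from the dimension count of Cheeger and Keith \cite{cheeger,keith}; see also \cite{kleiner-mackay}. The Poincar\'e inequality then shows that the differential is weakly continuous, by the closability argument found in Franchi, Haj\l asz and Koskela \cite{fhk}. (This continuity is known in every Lipschitz differentiability space \cite{schioppa-derivations,bes}.) It turns the scalar derivatives of a map $f\colon X\to V$ into operators from $L^1$ to $V$, and the RNP represents these operators by functions. So no curves are needed to find the derivative. That it is a total derivative follows by applying the Poincar\'e inequality to each $v^*\circ f$, as in \cite{cheeger-kleiner,bate-li}.

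Section \ref{s:prelim} contains the definitions and two elementary lemmas. In Section \ref{s:oscillation} we state the non-differentiability result and deduce an oscillation estimate, which is iterated in Section \ref{s:poincare}. Section \ref{s:converse} proves the converse, and Section \ref{s:nondiff} constructs the non-differentiable map.

\section{Preliminaries}\label{s:prelim}

As in \cite{bate-li}, a metric measure space $(X,d,\mu)$ is a complete separable metric space with a finite Borel regular measure. In particular, $\mu$ is inner regular by compact sets and $\mu(X\setminus\spt\mu)=0$. Balls are open, $\lambda B(x,r)=B(x,\lambda r)$, and $u_B=\fint_Bu\,d\mu$. We write $|J|$ for the Lebesgue measure of $J\subset\R$. For a Lipschitz map $f$ from $X$ to a Banach space let
\begin{gather*}
\osc(f,x,r)=\sup_{y\in B(x,r)}\|f(y)-f(x)\|,\\
\Lip(f,x)=\limsup_{r\to0}\frac{\osc(f,x,r)}{r},\qquad
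\lip(f,x)=\liminf_{r\to0}\frac{\osc(f,x,r)}{r}.
\end{gather*}
These are Borel functions of $x$, and $\Lip(\cdot,x)$ is a seminorm.

We use two standard covering lemmas. Any finite family of balls has a disjoint subfamily whose triples cover the union of the family (the \emph{$3r$-lemma}). Any family of balls of bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union (the \emph{$5r$-lemma}).

\begin{definition}
A set $P\subset X$ is \emph{porous} if for every $x\in P$ there are $\eta>0$ and points $y_j\neq x$ with $y_j\to x$ and $\dist(y_j,P)\geq\eta\,d(x,y_j)$.
\end{definition}

For $\epsilon,c\in(0,1)$ let $T(\epsilon,c)$ be the set of $x\in X$ such that
\[
\mu(B(y,\epsilon r))\geq c\,\mu(B(x,r))\qquad\text{whenever }0<r<c\text{ and }y\in B(x,r).
\]
This set is closed, because $x\mapsto\mu(B(x,r))$ is lower semicontinuous. It grows when $\epsilon$ increases or $c$ decreases. We call $x\in\spt\mu$ \emph{thick} if for every $\epsilon$ there is a $c$ with $x\in T(\epsilon,c)$. The next lemma is a variant of a result of Mera, Mor\'an, Preiss and Zaj\'\i\v cek \cite{mmpz}.

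\begin{lemma}\label{l:thick}
If porous sets are null, then almost every point is thick.
\end{lemma}

\begin{proof}
Otherwise there are an $\epsilon$ and a compact set $K$ of positive measure that misses every $T(\epsilon,c)$. Fix $j\geq1$ and let $c_j=2^{-j-1}\mu(K)/\mu(X)$. By compactness and the $3r$-lemma, there are finitely many disjoint balls $B(x_i,r_i)$ with $r_i<c_j$ whose triples cover $K$, and points $y_i\in B(x_i,r_i)$ with $\mu(B(y_i,\epsilon r_i))<c_j\mu(B(x_i,r_i))$. The holes $B(y_i,\epsilon r_i)$ have total measure at most $2^{-j-1}\mu(K)$.

Remove from $K$ the holes obtained for all $j$. The remaining set $P$ has positive measure. For each $x\in P$ and each $j$, some hole has $0<d(x,y_i)<4r_i<4c_j$, and then $\dist(y_i,P)\geq\epsilon\,d(x,y_i)/4$. So $P$ is porous, a contradiction.
\end{proof}

We record three properties of a thick point $x$.
\begin{enumerate}[(T1)]
\item We have $\sup_{r>0}\mu(B(x,2r))/\mu(B(x,r))<\infty$. For small $r$ take $y=x$ and $\epsilon=1/2$; for the other radii use $\mu(X)<\infty$.
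\item If $x$ is a density point of a Borel set $A$, then $\dist(y,A)=o(d(x,y))$ as $y\to x$. Indeed, if $r=2d(x,y)$ and $\dist(y,A)\geq\epsilon r$ with $\epsilon\leq1/2$, then $B(y,\epsilon r)\subset B(x,r)\setminus A$.
\item If $x\in T(\epsilon,c)$, $\epsilon\leq1/2$ and $r<c$, then every $2\epsilon r$-separated subset of $B(x,r/2)$ has at most $1/c$ points. Indeed, the balls of radius $\epsilon r$ about these points are disjoint and lie in $B(x,r)$.
\end{enumerate}
When (T1) holds almost everywhere, the Lebesgue differentiation theorem is valid: if $g$ is a Bochner integrable function with values in a Banach space, then $\fint_{B(x,r)}\|g-g(x)\|\,d\mu\to0$ as $r\to0$ for almost every $x$. See \cite[Section 3.4]{hkst}, in particular Theorem 3.4.3.

\subsection{Differentiability and the Radon--Nikodym property}

A \emph{chart} $(U,\phi)$ consists of a Borel set $U\subset X$ and a Lipschitz map $\phi\colon X\to\R^n$. We allow $n=0$, which is needed at isolated points. A Lipschitz map $f\colon X\to V$ is \emph{differentiable} at $x\in U$ if there is a unique linear $D\colon\R^n\to V$ with $\Lip(f-D\circ\phi,x)=0$. A real Banach space $V$ has the \emph{RNP} if all Lipschitz maps $\R\to V$ are differentiable almost everywhere. This property passes to closed subspaces.

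\begin{definition}
The space $X$ is an \emph{RNP-LDS} if it is covered by countably many charts such that every Lipschitz map from $X$ to a Banach space with the RNP is differentiable at almost every point of each chart.
\end{definition}

We need two classical facts about Banach spaces.
\begin{enumerate}[(B1)]
\item Reflexive spaces have the RNP. If $V$ has the RNP and $\nu$ is a finite measure, then every bounded linear $\Lambda\colon L^1(\nu)\to V$ has the form $\Lambda g=\int gD\,d\nu$ for a bounded, strongly measurable, $V$-valued function $D$. See \cite[Theorem 5.21]{benyamini-lindenstrauss} and \cite[Theorem III.1.5 and Corollary III.2.13]{diestel-uhl}.
\item If $V$ is separable, then every weak* sequentially continuous linear functional on $V^*$ is evaluation at a point of $V$. This is a corollary of the Krein--\v Smulian theorem \cite[Corollary V.12.8]{conway}.
\end{enumerate}

\subsection{Curve fragments and the Poincar\'e inequality}

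A \emph{fragment} is a $1$-Lipschitz map $\gamma$ from a nonempty compact set $\dom\gamma\subset\R$ to $X$. Its metric derivative $\md_\gamma(t)=\lim_{s\to t}d(\gamma(s),\gamma(t))/|s-t|$ exists almost everywhere on $\dom\gamma$ and is at most $1$. A Borel function $\rho\colon X\to[0,1]$ is a \emph{$*$-upper gradient} of a $1$-Lipschitz function $u\colon X\to\R$ if
\begin{equation}\label{e:ug}
|u(\gamma(b))-u(\gamma(a))|\leq\big|[a,b]\setminus\dom\gamma\big|+\int_{\dom\gamma}\rho(\gamma(t))\md_\gamma(t)\,dt
\end{equation}
for every fragment $\gamma$, where $a=\min\dom\gamma$ and $b=\max\dom\gamma$. The following is the inequality of \cite[Theorem 4.7 and Definition 4.8]{bate-li}.

\begin{definition}\label{d:NPI}
The space $X$ satisfies an \emph{asymptotic non-homogeneous Poincar\'e inequality}, or \emph{asymptotic NPI}, if there are a countable Borel decomposition $X=\bigcup_iU_i$, numbers $\lambda_i\geq1$, increasing functions $\zeta_i\colon[0,1]\to\R$ with $\lim_{t\to0}\zeta_i(t)=0$, and functions $o_i\colon[0,\infty)\to\R$ with $\lim_{r\to0}o_i(r)/r=0$, such that almost every $z\in U_i$ has the following property. For every ball $B=B(z,r)$ and every $1$-Lipschitz $u\colon X\to\R$ with $*$-upper gradient $\rho$,
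\begin{equation}\label{e:NPI}
\fint_B|u-u_B|\,d\mu\leq r\,\zeta_i\left(\fint_{\lambda_iB}\rho\,d\mu\right)+o_i(r).
\end{equation}
\end{definition}

If $J\subset\R$ is compact with least point $a$ and greatest point $b$, and $h\colon J\to\R$ is $1$-Lipschitz, then extending $h$ affinely across the gaps of $J$ gives
\begin{equation}\label{e:ftc}
|h(b)-h(a)|\leq\big|[a,b]\setminus J\big|+\int_J|h'|.
\end{equation}

\begin{lemma}\label{l:ug}
Let $u\colon X\to\R$ be $1$-Lipschitz.
\begin{enumerate}[\upshape(a)]
\item If $\rho$ is a $*$-upper gradient of $u$ and $\gamma$ is a fragment, then $|(u\circ\gamma)'|\leq\rho\circ\gamma$ almost everywhere on $\dom\gamma$.
\item The function $\lip(u,\cdot)$ is a $*$-upper gradient of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a density point of $\dom\gamma$ at which $(u\circ\gamma)'$ and $\md_\gamma$ exist. For (a), assume also that $t$ is a Lebesgue point of $\rho\circ\gamma$. Apply \eqref{e:ug} to the restriction of $\gamma$ to $[t,s]$, divide by $s-t$, and let $s\downarrow t$ in $\dom\gamma$.

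For (b), let $m>\md_\gamma(t)$. For all small $r$ there is an $s\in\dom\gamma$ with $s-t=(1+o(1))r/m$, and then $\gamma(s)\in B(\gamma(t),r)$. Hence $|(u\circ\gamma)'(t)|\leq m\lip(u,\gamma(t))$. Let $m\downarrow\md_\gamma(t)$ and use \eqref{e:ftc}.
\end{proof}

\section{RNP-differentiability implies an oscillation estimate}\label{s:oscillation}

We first single out the points near which a function can change substantially although it is locally almost constant outside a very small set.

\begin{definition}\label{d:W}
Let $S\subset X$ be closed and $\beta,\delta\in(0,1)$. We let $W_\delta(S,\beta)$ be the set of $x\in X$ for which there are $r\in(0,\delta)$, $y\in B(x,r)$, a $1$-Lipschitz $v\colon X\to[0,r]$ and a Borel set $E$ such that
\[
|v(x)-v(y)|>\beta r,\qquad\mu(E)<\delta\,\mu(B(x,r)),
\]
and $v$ is $\delta$-Lipschitz on some neighbourhood of each point of $S\setminus E$.
\end{definition}

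The same $r,y,v,E$ work for all points close to $x$, so $W_\delta(S,\beta)$ is open. It shrinks as $\delta$ decreases. The next proposition is our only use of the hypothesis that $X$ is an RNP-LDS. Its proof, in Section \ref{s:nondiff}, is independent of the intervening results.

\begin{proposition}\label{p:nondiff}
If $X$ is an RNP-LDS, then $S\cap\bigcap_{\delta}W_\delta(S,\beta)$ is null for every closed $S\subset X$ and every $\beta\in(0,1)$.
\end{proposition}

As a first consequence we recover the RNP case of a theorem of Bate and Speight \cite{bate-speight}.

\begin{corollary}\label{c:porous}
Porous subsets of an RNP-LDS are null.
\end{corollary}

\begin{proof}
Let $P$ be porous, $S=\overline P$ and $x\in P\cap\spt\mu$. For some $\beta\in\{1/2,1/3,\dots\}$ there are points $y\neq x$ arbitrarily close to $x$ with $\dist(y,S)>2\beta r$, where $r=2d(x,y)$. The function $v=\min\{(\dist(\cdot,S)-\beta r)_+,r\}$ vanishes near $S$ and has $v(y)>\beta r$. Taking $E=\emptyset$ shows that $x\in W_\delta(S,\beta)$ for every $\delta$. Thus $P\cap\spt\mu$ lies in a countable union of null sets.
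\end{proof}

To bring in $*$-upper gradients we use a condition that is stable under restriction and scales with the function.

\begin{definition}
A real function $u$ that is Lipschitz on $A\subset X$ is \emph{$\delta$-flat on $A$} if $|(u\circ\gamma)'|\leq\delta$ almost everywhere on $\dom\gamma$ for every fragment $\gamma$ with image in $A$.
\end{definition}

The next lemma trades flatness for a local Lipschitz bound. Its method, minimizing a weighted length and passing to a limit curve, is standard; compare \cite[Lemma 5.18]{cheeger} and the approximation theorem of \cite{bes}.

\begin{lemma}\label{l:separate}
Let $0<\delta<1$, let $H\subset X$ be compact, and let $u$ be $1$-Lipschitz and $\delta$-flat on $H$. Suppose that $x,y\in H$ and $0<t<|u(x)-u(y)|$. Then there is a $1$-Lipschitz $v\colon X\to[0,t]$ such that $v(x)=0$, $v(y)=t$, $v=t$ outside $B(x,t/\delta)$, and $v$ is $\delta$-Lipschitz on some neighbourhood of each point of $H$.
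\end{lemma}

\begin{proof}
Embed $X$ isometrically in $\ell_\infty$. For $k\in\N$ let $g_k\colon\ell_\infty\to\{\delta,1\}$ equal $\delta$ on the open $1/k$-neighbourhood of $H$ and $1$ elsewhere. Define a metric on $\ell_\infty$ by
\[
d_k(\xi,\xi')=\inf\int_0^\ell g_k(\gamma(s))\,ds,
\]
the infimum being over all $\ell\geq0$ and all $1$-Lipschitz curves $\gamma\colon[0,\ell]\to\ell_\infty$ from $\xi$ to $\xi'$. Then $\delta\|\xi-\xi'\|\leq d_k(\xi,\xi')\leq\|\xi-\xi'\|$. The first inequality is an equality on each ball of radius $1/k$ centred in $H$, since these balls are convex. So $v=\min\{d_k(x,\cdot),t\}$ has all the required properties if $d_k(x,y)\geq t$.

Suppose instead that $d_k(x,y)<t$ for every $k$. Choose curves $\gamma_k\colon[0,\ell_k]\to\ell_\infty$ from $x$ to $y$ whose integrals are less than $t$. Then $\ell_k\leq t/\delta$. Extend $\gamma_k$ to $[0,t/\delta]$ by the value $y$. By the Arzel\`a--Ascoli theorem and a diagonal argument we may pass to a subsequence along which $\ell_k\to\ell$ and $\gamma_k$ converges in each coordinate. The limit on $[0,\ell]$ is a $1$-Lipschitz curve $\gamma$ from $x$ to $y$. The set $J=\gamma^{-1}(H)$ is compact and contains $0$ and $\ell$.

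If $s\in[0,\ell]\setminus J$, then $g_k(\gamma_k(s))=1$ for all large $k$. For otherwise, since $H$ is compact, a subsequence of $\gamma_k(s)$ would converge in norm to a point of $H$, and this point would be $\gamma(s)$. Now \eqref{e:ftc}, flatness along $\gamma|_J$, and Fatou's lemma give
\[
|u(x)-u(y)|\leq\big|[0,\ell]\setminus J\big|+\delta|J|\leq\liminf_{k\to\infty}\int_0^{\ell_k}g_k(\gamma_k(s))\,ds\leq t,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{p:half}
Let $x\notin W_\delta(X,\frac12)$, $0<r<\delta$ and $y\in B(x,r)$. Let $A$ be a Borel set that contains $x$ and $y$ and satisfies
\begin{equation}\label{e:dense}
\mu(B(x,r/\delta)\setminus A)<\delta\,\mu(B(x,r)).
\end{equation}
If $u$ is $1$-Lipschitz and $\delta$-flat on $A$, then $|u(x)-u(y)|\leq r/2$.
\end{proposition}

\begin{proof}
If not, choose $t$ with $r/2<t<|u(x)-u(y)|$, and note that $t<r$. By inner regularity, \eqref{e:dense} still holds with $A$ replaced by some compact $H\subset A$ containing $x$ and $y$. The function $v$ of Lemma \ref{l:separate} is $\delta$-Lipschitz near each point of $H$, and is constant near each point outside $B(x,r/\delta)$. Together with $E=B(x,r/\delta)\setminus H$, it shows that $x\in W_\delta(X,\frac12)$.
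\end{proof}

\section{Poincar\'e inequalities by truncation}\label{s:poincare}

For $0<\delta<1$ let $K_\delta$ be the Borel set of those $x\notin W_\delta(X,\frac12)$ for which
\begin{equation}\label{e:doubling}
0<\mu(B(x,2r))\leq\delta^{-1}\mu(B(x,r))\qquad\text{for all }r>0.
\end{equation}
If $X$ is an RNP-LDS, then the sets $K_{1/j}$, $j\geq2$, cover almost all of $X$. This follows from Proposition \ref{p:nondiff}, Corollary \ref{c:porous}, Lemma \ref{l:thick} and (T1). Until the end of the proof of Theorem \ref{t:p-PI} we fix $\delta$ and write $K=K_\delta$.

We first show that a Lipschitz constant can be halved at the cost of enlarging an exceptional set by a fixed factor.

\begin{lemma}\label{l:halving}
There is an $M\geq2$, depending only on $\delta$, with the following property. Let $F$ be Borel, $L>0$, and let $w$ be $L$-Lipschitz and $\delta L$-flat on $X\setminus F$. Then there is a Borel set $F'\supset F$ with $\mu(F')\leq M\mu(F)$ such that
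\[
|w(x)-w(y)|\leq\tfrac12L\,d(x,y)\qquad\text{whenever }x\in K\setminus F',\ y\notin F'\text{ and }d(x,y)<\delta.
\]
\end{lemma}

\begin{proof}
Consider the balls $B(x,s/\delta)$ with $x\in K$, $0<s<\delta$ and
\begin{equation}\label{e:heavy}
\mu(F\cap B(x,s/\delta))\geq\delta\,\mu(B(x,s)).
\end{equation}
Let $B_i=B(x_i,s_i/\delta)$ be the disjoint subfamily given by the $5r$-lemma, and put $F'=F\cup\bigcup_i5B_i$. By \eqref{e:doubling} and \eqref{e:heavy} there is a $C\geq1$, depending only on $\delta$, with
\[
\sum_i\mu(5B_i)\leq C\sum_i\mu(B(x_i,s_i))\leq\frac C\delta\sum_i\mu(F\cap B_i)\leq\frac C\delta\,\mu(F).
\]
So we may take $M=1+C/\delta$. If $x$ and $y$ are as in the statement, then \eqref{e:heavy} fails for every $s\in(d(x,y),\delta)$. Proposition \ref{p:half}, applied to $w/L$ on $A=X\setminus F$, gives $|w(x)-w(y)|\leq Ls/2$. Let $s\downarrow d(x,y)$.
\end{proof}

Set $\lambda=3/\delta$ and define $p\geq2$ by $2^p=2M$. In the next lemma we localize once, before iterating. This is why $\lambda$ does not depend on the number of iterations.

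\begin{lemma}\label{l:levels}
Let $B$ be a ball of radius $r\leq\delta/2$, let $u$ be $1$-Lipschitz with $*$-upper gradient $\rho$, and put $I=\int_{\lambda B}(\rho^p+\one_{X\setminus K})\,d\mu$. If $a\in\R$, $m\geq0$ is an integer and $h=2^{1-m}r$, then
\[
\min\big\{\mu(B\cap\{u\leq a\}),\ \mu(B\cap\{u\geq a+h\})\big\}\leq(2^m/\delta)^pI.
\]
\end{lemma}

\begin{proof}
Let
\[
\psi=\big(h-\delta2^{-m}\dist(\cdot,B)\big)_+,\qquad w=\min\{(u-a)_+,\psi\}.
\]
Then $w$ is $1$-Lipschitz, $0\leq w\leq h$, and $w=0$ outside $\lambda B$. We claim that for $0\leq k\leq m$ there is a Borel set $E_k\supset\lambda B\setminus K$ such that
\begin{equation}\label{e:induction}
\mu(E_k)\leq(2^k/\delta)^pI\qquad\text{and}\qquad w\text{ is $2^{-k}$-Lipschitz on }X\setminus E_k.
\end{equation}
Take $E_0=\lambda B\setminus K$. Given $E_k$ with $k<m$, let
\[
F=E_k\cup\big(\lambda B\cap\{\rho>\delta2^{-k}\}\big).
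\]
Chebyshev's inequality gives $\mu(F)\leq2(2^k/\delta)^pI$.

The function $w$ is $\delta2^{-k}$-flat on $X\setminus F$. Indeed, at each point of this set, either $w=0$, or $w=\psi$, or else $w=u-a$ and $\rho\leq\delta2^{-k}$. Along a fragment, two Lipschitz functions have the same derivative at almost every point where they agree. So flatness follows from Lemma \ref{l:ug}(a) and the fact that $\psi$ is $\delta2^{-m}$-Lipschitz.

Let $E_{k+1}$ be the set $F'$ of Lemma \ref{l:halving} with $L=2^{-k}$. It satisfies the measure bound in \eqref{e:induction} because $2M=2^p$. Now let $x,y\notin E_{k+1}$. If neither point is in $\lambda B$, then $w(x)=w(y)=0$. If $d(x,y)\geq\delta$, then
\[
|w(x)-w(y)|\leq h\leq2^{-m}\delta\leq2^{-k-1}d(x,y).
\]
In the remaining case one of the points lies in $\lambda B$, hence in $K$, and Lemma \ref{l:halving} applies. This proves the claim.

Finally, if $x\in B\cap\{u\leq a\}$ and $y\in B\cap\{u\geq a+h\}$, then $w(y)-w(x)=h>2^{-m}d(x,y)$, so $x$ or $y$ is in $E_m$. Hence one of the two sets is contained in $E_m$.
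\end{proof}

\begin{theorem}\label{t:p-PI}
There is a $C\geq2$, depending only on $\delta$, such that for every ball $B=B(z,r)$ with $z\in K$ and $r\leq\delta/2$, and every $1$-Lipschitz $u$ with $*$-upper gradient $\rho$,
\[
\fint_B|u-u_B|\,d\mu\leq Cr\left(\fint_{\lambda B}\big(\rho^p+\one_{X\setminus K}\big)\,d\mu\right)^{1/p}.
\]
\end{theorem}

\begin{proof}
Let $a$ be a median of $u$ on $B$, so that $B\cap\{u>a\}$ and $B\cap\{u<a\}$ both have measure at most $\mu(B)/2$. Given $0<t\leq2r$, choose $m\geq0$ such that $h=2^{1-m}r$ satisfies $h\leq t<2h$. Applying Lemma \ref{l:levels} to $(u,a)$ and $(-u,-a)$ gives
\[
\frac{\mu(B\cap\{|u-a|>t\})}{\mu(B)}\leq\Big(\frac\tau t\Big)^p,\qquad\text{where }\tau=\frac{4r}{\delta}\Big(\frac{2I}{\mu(B)}\Big)^{1/p}.
\]
This also holds for $t>2r$, since $|u-a|\leq2r$ on $B$. As $p\geq2$,
\[
\fint_B|u-u_B|\,d\mu\leq2\fint_B|u-a|\,d\mu\leq2\int_0^\infty\min\{1,(\tau/t)^p\}\,dt\leq4\tau.
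\]
By \eqref{e:doubling}, $\mu(\lambda B)/\mu(B)$ is bounded in terms of $\delta$, and the theorem follows.
\end{proof}

\begin{theorem}\label{t:necessity}
An RNP-LDS satisfies an asymptotic NPI, with moduli of the form $\zeta_i(t)=C_it^{1/p_i}$.
\end{theorem}

\begin{proof}
Fix $\delta=1/j$ and $K=K_\delta$. The quantity
\[
\theta(z,r)=\sup_{0<s\leq r}\frac{\mu(B(z,\lambda s)\setminus K)}{\mu(B(z,\lambda s))}
\]
is Borel in $z\in K$, and it decreases to $0$ as $r\downarrow0$ for almost every $z\in K$. By Egorov's theorem, almost all of $K$ is covered by countably many Borel sets $U\subset K$ for which $\omega(r)=\sup_{z\in U}\theta(z,r)\to0$ as $r\to0$. Since $\rho^p\leq\rho$, Theorem \ref{t:p-PI} gives \eqref{e:NPI} for $z\in U$ and $r\leq\delta/2$, with
\[
\zeta(t)=Ct^{1/p},\qquad o(r)=Cr\,\omega(r)^{1/p}.
\]
For $r>\delta/2$ put $o(r)=Cr$, which makes \eqref{e:NPI} trivial. Collect these sets $U$ over all $j$, make them disjoint, and add the remaining null set to one of them.
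\end{proof}

\section{The Poincar\'e inequality implies RNP-differentiability}\label{s:converse}

In this section, up to and including Theorem \ref{t:sufficiency}, we assume that porous sets are null and that $X$ satisfies an asymptotic NPI. By Lemma \ref{l:thick} there is a Borel set of full measure consisting of thick points that have the property in Definition \ref{d:NPI}. We call its points \emph{regular}. For $x\in U_i$ we write $\hat B(x,r)=B(x,2\lambda_ir)$. The inequality is used only through the following lemma.

\begin{lemma}\label{l:sup}
Let $x\in U_i$ be regular and $0<\epsilon<1$. There is an $\eta\in(0,1)$ such that every $1$-Lipschitz $u\colon X\to\R$ and every $0<r<\eta$ satisfy
\[
\fint_{\hat B(x,r)}\lip(u,\cdot)\,d\mu\leq\eta\quad\Longrightarrow\quad\osc(u,x,r)\leq\epsilon r.
\]
If $x\in T(\epsilon/8,c)$, then $\eta$ can be chosen to depend only on $i$, $\epsilon$ and $c$.
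\end{lemma}

\begin{proof}
Choose $\eta\leq c/2$ so that $2r\zeta_i(\eta)+o_i(2r)<c\epsilon r/4$ for all $0<r<\eta$. Let $B=B(x,2r)$. By \eqref{e:NPI} and Lemma \ref{l:ug}(b), $\fint_B|u-u_B|\,d\mu<c\epsilon r/4$. If some $y\in B(x,r)$ had $|u(y)-u_B|>\epsilon r/2$, then $|u-u_B|>\epsilon r/4$ on $B(y,\epsilon r/4)$. This is impossible, because that ball lies in $B$ and has measure at least $c\mu(B)$. So $|u-u_B|\leq\epsilon r/2$ on $B(x,r)$.
\end{proof}

We begin with real valued functions. For a Lipschitz $\phi\colon X\to\R^n$ and $a\in\R^n$ write $\|a\|_x=\Lip(a\cdot\phi,x)$. We say that $\phi$ is \emph{independent} at $x$ if this seminorm is a norm. The set of such $x$ is Borel.

\begin{lemma}\label{l:dimension}
Almost all of $X$ is covered by countably many Borel sets $Y$, each with a number $N$ such that no Lipschitz $\phi\colon X\to\R^n$ with $n>N$ is independent on a subset of $Y$ of positive measure.
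\end{lemma}

\begin{proof}
Almost all of $X$ is covered by countably many Borel sets $Y$ of regular points such that Lemma \ref{l:sup} holds throughout $Y$ for $\epsilon=1/4$ and a single $\eta$, and $Y\subset T(\eta/16,c)$ for a single $c$. Let $N=1/c$. By (T3), if $x\in Y$ and $4r<c$, then every $\eta r/2$-separated subset of $B(x,2r)$ has at most $N$ points.

Suppose that $n>N$ and that $\phi\colon X\to\R^n$ is independent on a Borel set $A\subset Y$ of positive measure. There is a countable family of norms on $\R^n$ such that, for each $x\in A$, one of them satisfies $\frac12\|\cdot\|\leq\|\cdot\|_x\leq\frac34\|\cdot\|$. By compactness of its unit sphere, there is then a $k\in\N$ such that $|a\cdot(\phi(y)-\phi(x))|\leq\|a\|\,d(x,y)$ for all $a\in\R^n$ and $y\in B(x,1/k)$. Replace $A$ by a Borel subset of positive measure on which the norm and $k$ are fixed and whose diameter is less than $1/k$. Then, for all $a\in\R^n$,
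\begin{equation}\label{e:frozen}
a\cdot\phi\text{ is $\|a\|$-Lipschitz on }A,\qquad\text{and}\qquad\|a\|_x\geq\tfrac12\|a\|\text{ for }x\in A.
\end{equation}
Let $Q$ be a countable dense subset of the unit sphere of $\|\cdot\|$. For $a\in Q$ let $u_a\colon X\to\R$ be a $1$-Lipschitz extension of $(a\cdot\phi)|_A$, given by McShane's lemma. Choose a density point $x\in A$ of $A$ that is a Lebesgue point of every $\lip(u_a,\cdot)$.

For small $r$, take a maximal $\eta r/2$-separated subset of $A\cap B(x,2r)$ that contains $x$. It has fewer than $n$ points, so there is a $b_r$ with $\|b_r\|=1$ such that $b_r\cdot\phi$ is constant on it. By \eqref{e:frozen}, $|b_r\cdot(\phi-\phi(x))|\leq\eta r/2$ on $A\cap B(x,2r)$. By (T2), every point of $B(x,r)$ is within $o(r)$ of this set, so
\[
\osc(b_r\cdot\phi,x,r)\leq\eta r/2+o(r).
\]
Choosing $a\in Q$ close enough to a cluster point of $b_r$ as $r\to0$, we obtain $\lip(a\cdot\phi,x)<\eta$.

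Since $u_a-a\cdot\phi$ vanishes on $A$, (T2) gives $\Lip(u_a-a\cdot\phi,x)=0$. Therefore $\lip(u_a,x)<\eta$ and $\Lip(u_a,x)=\|a\|_x\geq1/2$. But $x$ is a Lebesgue point of $\lip(u_a,\cdot)$, so Lemma \ref{l:sup} applies for all small $r$ and gives $\Lip(u_a,x)\leq1/4$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:charts}
Almost all of $X$ is covered by countably many charts $(U,\phi)$ with the following properties. The map $\phi$ is $1$-Lipschitz, there is a $\kappa>0$ with $\|a\|_x\geq\kappa|a|$ for all $x\in U$ and all $a$, and every Lipschitz $u\colon X\to\R$ is differentiable almost everywhere in $U$.
\end{proposition}

\begin{proof}
By exhaustion, it is enough to find such a chart of positive measure inside any Borel set $A$ of positive measure contained in one of the sets $Y$. By Lemma \ref{l:dimension} there is a largest $n\geq0$ for which some Lipschitz $\phi\colon X\to\R^n$ is independent on a Borel set $U\subset A$ of positive measure. Rescale $\phi$ and shrink $U$ to obtain the first two properties. For Lipschitz $u$, maximality shows that for almost every $x\in U$ there is $(a,b)\neq0$ with $\Lip(a\cdot\phi+bu,x)=0$. Since $\phi$ is independent at $x$, we have $b\neq0$, and $-a/b$ is the unique derivative.
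\end{proof}

Fix one of these charts. We identify the derivative of a real function $u$ at $x$ with a vector $du(x)\in\R^n$. It is linear in $u$, and $|du|\leq1/\kappa$ if $u$ is $1$-Lipschitz. It is measurable in $x$, since for compact $H\subset\R^n$ we have $du(x)\in H$ exactly when $\min_{a\in H}\Lip(u-a\cdot\phi,x)=0$.

\begin{lemma}\label{l:uniform}
Let $x\in U$ be a regular density point of $U$, and let $R,\epsilon>0$. There is an $\eta>0$ such that, if $u$ is $1$-Lipschitz, $|a|\leq R$ and $0<r<\eta$, then
\[
\fint_{\hat B(x,r)}\one_U|du-a|\,d\mu\leq\eta\quad\Longrightarrow\quad\osc(u-a\cdot\phi,x,r)\leq\epsilon r.
\]
\end{lemma}

\begin{proof}
The function $w=(u-a\cdot\phi)/(1+R)$ is $1$-Lipschitz, and $\lip(w,\cdot)\leq\one_U|du-a|+\one_{X\setminus U}$ almost everywhere. The average of $\one_{X\setminus U}$ over $\hat B(x,r)$ tends to $0$ with $r$. Now apply Lemma \ref{l:sup} to $w$.
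\end{proof}

\begin{lemma}\label{l:weak}
If $u_k\colon X\to\R$ are $1$-Lipschitz and $u_k\to0$ pointwise, then $\int_Ug\,du_k\,d\mu\to0$ for every $g\in L^1(U)$.
\end{lemma}

\begin{proof}
The $du_k$ are uniformly bounded, so it is enough to show that any weak limit $\omega$ of a subsequence in $L^2(U;\R^n)$ is zero. By Mazur's lemma we may replace the $u_k$ by convex combinations of tails of this subsequence and assume that $du_k\to\omega$ in norm. The new functions are still $1$-Lipschitz and tend to $0$ pointwise.

Let $x\in U$ be a regular density point of $U$ and a Lebesgue point of $\one_U\omega$, and put $a=\omega(x)$. Given $\epsilon>0$, take $\eta$ from Lemma \ref{l:uniform} with $R>|a|$. For each sufficiently small $r$ we have $\fint_{\hat B(x,r)}\one_U|\omega-a|\,d\mu<\eta$, and so the same holds with $du_k$ in place of $\omega$ when $k$ is large. Thus $\osc(u_k-a\cdot\phi,x,r)\leq\epsilon r$, and letting $k\to\infty$ gives $\osc(a\cdot\phi,x,r)\leq\epsilon r$. Hence $\|a\|_x=0$, and so $\omega(x)=0$.
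\end{proof}

\begin{theorem}\label{t:sufficiency}
The space $X$ is an RNP-LDS.
\end{theorem}

\begin{proof}
Let $(U,\phi)$ be a chart from Proposition \ref{p:charts}, let $V$ have the RNP, and let $f\colon X\to V$ be $1$-Lipschitz. To find a derivative we may replace $V$ by the closed span of $f(X)$, so that $V$ is separable. For $g\in L^1(U)$ and $1\leq j\leq n$ consider the linear functional
\[
V^*\ni v^*\longmapsto\int_Ug\,\big(d(v^*\circ f)\big)_j\,d\mu,
\]
whose norm is at most $\|g\|_1/\kappa$. A weak* null sequence $v_k^*$ is bounded, so the functions $v_k^*\circ f$ are uniformly Lipschitz and tend to $0$ pointwise. By Lemma \ref{l:weak} and (B2), the functional is evaluation at some $\Lambda_jg\in V$. This defines a bounded linear operator $\Lambda_j\colon L^1(U)\to V$, which by (B1) is represented by a bounded, strongly measurable $D_j\colon U\to V$. Define $D(x)\colon\R^n\to V$ by $D(x)a=\sum_ja_jD_j(x)$. Then, for each $v^*\in V^*$,
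\[
d(v^*\circ f)(y)=v^*\circ D(y)\qquad\text{for almost every }y\in U.
\]

Let $x\in U$ be a regular density point of $U$ and a Lebesgue point of $\one_UD$. For every $v^*$ with $\|v^*\|\leq1$,
\[
\fint_{\hat B(x,r)}\one_U\big|d(v^*\circ f)-v^*\circ D(x)\big|\,d\mu\leq\fint_{\hat B(x,r)}\one_U\|D-D(x)\|\,d\mu.
\]
The right side does not depend on $v^*$ and tends to $0$ with $r$. Given $\epsilon>0$, Lemma \ref{l:uniform} with $R>\|D(x)\|$ therefore shows that, for all small $r$,
\[
\osc(f-D(x)\circ\phi,x,r)=\sup_{\|v^*\|\leq1}\osc\big(v^*\circ f-v^*\circ D(x)\circ\phi,x,r\big)\leq\epsilon r.
\]
So $D(x)$ is a derivative of $f$ at $x$. If $D'$ is another one, with values in the original target, then $\|v^*\circ(D(x)-D')\|_x=0$ for every $v^*$, whence $D'=D(x)$. Finally, the null set not covered by the charts may be added to any one of them.
\end{proof}

Corollary \ref{c:porous} and Theorems \ref{t:necessity} and \ref{t:sufficiency} together give the characterization.

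\begin{theorem}[Bate--Li]\label{t:main}
For a metric measure space $X$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $X$ is an RNP-LDS.
\item Every porous subset of $X$ is null, and $X$ satisfies an asymptotic non-homogeneous Poincar\'e inequality.
\end{enumerate}
\end{theorem}

\section{Construction of a non-differentiable map}\label{s:nondiff}

It remains to prove Proposition \ref{p:nondiff}. Fix a closed $S\subset X$ and $\beta\in(0,1)$. We first combine finitely many of the functions from Definition \ref{d:W} into one map.

\begin{lemma}\label{l:block}
Let $K\subset S\cap W_\delta(S,\beta)$ be compact and nonempty, and let $s\geq2\delta$. Then there are $n\in\N$, a $1$-Lipschitz $G\colon X\to[0,\delta]^n\subset\ell_\infty^n$, a compact $K'\subset K$ with $\mu(K\setminus K')<\delta\mu(X)$, and $s'\in(0,\delta)$ such that:
\begin{enumerate}[\upshape(a)]
\item $G(x)=0$ if $\dist(x,K)\geq s$;
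\item $G$ is $\delta$-Lipschitz on $B(z,2s')$ for every $z\in K'$;
\item for every $z\in K$ there is a $z'$ with $0<d(z,z')<4\delta$ and $\|G(z)-G(z')\|>\frac\beta8\,d(z,z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and the $3r$-lemma there are $x_1,\dots,x_n\in K$, with data $r_i,y_i,v_i,E_i$ as in Definition \ref{d:W}, such that the balls $B(x_i,r_i)$ are disjoint and their triples cover $K$. Since $\sum_i\mu(E_i)<\delta\mu(X)$, there is a compact $K'\subset K\setminus\bigcup_iE_i$ with $\mu(K\setminus K')<\delta\mu(X)$. Let the coordinates of $G$ be
\[
\min\big\{v_i,\ (s-\dist(\cdot,K))_+\big\},\qquad1\leq i\leq n.
\]
Then $G$ is $1$-Lipschitz and satisfies (a). Since $v_i<\delta$ and $s\geq2\delta$, we have $G=(v_1,\dots,v_n)$ on the open $\delta$-neighbourhood of $K$. So $G$ is $\delta$-Lipschitz near each point of $K'$, and (b) follows from the Lebesgue number lemma.

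For (c), choose $i$ with $z\in B(x_i,3r_i)$. One of $z'=x_i$ and $z'=y_i$ satisfies $|v_i(z)-v_i(z')|>\beta r_i/2$. Both lie in the $\delta$-neighbourhood of $K$ and within distance $4r_i$ of $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nondiff}]
Suppose that $K_0\subset S\cap\bigcap_\delta W_\delta(S,\beta)$ is compact and has positive measure, and put $s_0=1$. For $j=1,2,\dots$ choose $\delta_j>0$ with
\[
\delta_j\leq2^{-j}s_{j-1},\qquad\delta_j\,\mu(X)\leq2^{-j-1}\mu(K_0),
\]
and apply Lemma \ref{l:block} with $(K,s,\delta)=(K_{j-1},s_{j-1},\delta_j)$. This gives $G_j\colon X\to\ell_\infty^{n_j}$, $K_j=K'$ and $s_j=s'$. The $s_j$ decrease, $\delta_j\leq2^{-j}$, and $K_\infty=\bigcap_jK_j$ has measure at least $\mu(K_0)/2$. Define
\[
f=(G_1,G_2,\dots)\colon X\longrightarrow V=\Big(\bigoplus_j\ell_\infty^{n_j}\Big)_{\ell_2}.
\]
The space $V$ is reflexive, so it has the RNP.

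We claim that $f$ is $2$-Lipschitz. Fix $x,y\in X$ and call $k$ \emph{exceptional} if
\[
\|G_k(x)-G_k(y)\|>2^{-k}d(x,y).
\]
For such a $k$ we have $d(x,y)<2^k\delta_k\leq s_{k-1}$. Also $G_k$ is nonzero at $x$ or at $y$, so by (a) there is a $z\in K_{k-1}$ with $x,y\in B(z,2s_{k-1})$. If $1\leq j<k$, then $z\in K_j$ and $s_{k-1}\leq s_j$, so (b) shows that $j$ is not exceptional. Hence at most one index is exceptional. Since each $G_j$ is $1$-Lipschitz,
\[
\|f(x)-f(y)\|\leq\sum_j\|G_j(x)-G_j(y)\|\leq\Big(1+\sum_j2^{-j}\Big)d(x,y)=2d(x,y).
\]

As $X$ is an RNP-LDS, there are $z\in K_\infty$, an $L$-Lipschitz $\phi\colon X\to\R^n$ and a linear $D\colon\R^n\to V$ with $\Lip(f-D\circ\phi,z)=0$. Let $P_j$ be the projection of $V$ onto its $j$th summand. Then $P_jv\to0$ for each $v\in V$, and so $\|P_jD\|\to0$ because $\R^n$ is finite dimensional. But (c) provides points $z_j\to z$ with
\[
\frac\beta8<\frac{\|P_j(f(z_j)-f(z))\|}{d(z_j,z)}\leq L\|P_jD\|+\frac{\|f(z_j)-f(z)-D(\phi(z_j)-\phi(z))\|}{d(z_j,z)}.
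\]
The right side tends to $0$, a contradiction.
\end{proof}

\end{document}
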